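\documentclass[final,5p,times,twocolumn,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{How Much Can a Photon Map Prove?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, I ask how far gamma rays from the Inner Galaxy can shift the odds between the dark matter and pulsar interpretations of the Galactic Center Excess. Hooper's Bayesian assessment of this signal sets the relevant likelihood by hand, and existing sensitivity estimates are either approximate or tied to one method. I prove a ceiling on the Bayes factor that applies to every analysis of these photons, for any luminosity function, point spread function and background. It bounds both the expected evidence and the chance of a lucky outcome, and its constant cannot be improved. For faint pulsars, it limits the expected logarithm of the Bayes factor to $(Z\bar z)^2/4$ at leading order, where $Z$ is the significance of the excess and $\bar z$ is the flux-weighted significance of one pulsar. It also implies that the odds for dark matter grow with exposure no faster than the inverse tail of one's prior on the number of pulsars. I end by using these results to revisit the claim that a dark matter origin is 93\% probable.
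\end{abstract}

\end{frontmatter}

\section{Introduction}

When should we say that the Galactic Center Gamma-Ray Excess~\citep{GH09} has been explained? \citet{Hooper23} proposed that we answer such questions by stating our priors in public and updating them as data arrive, in the expectation that enough data will bring everyone to agreement. Following this program, he found a probability of 93\% that the excess comes from annihilating dark matter rather than from pulsars. This would rise to 99.8\% given a $3\sigma$ signal from dwarf galaxies.

That calculation depends on likelihoods as well as priors, and these were also assigned by judgement. In particular, the statistical texture of the Inner Galaxy map enters through one number: a 30\% chance that no pulsars would have been resolved if pulsars were responsible. A map holds much more information than a catalog does, and considerable effort has gone into extracting it. How large a Bayes factor could the best possible analysis deliver, and how quickly could it produce agreement? I will answer these questions with bounds that are proved rather than estimated.

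\section{What Makes a Source a Source?}

A point source can send us several photons from one direction, and so a population of sources makes a grainier map than smooth emission does. This has been exploited through pixel count distributions~\citep{MH11,Lee15,Lee16,Collin22}, wavelets~\citep{Bartels16}, and neural networks~\citep{List21,List25}. It is well known that the distinction disappears as the sources become dim~\citep{Chang20,Collin22,List21}. The issue is a live one: for their best-fitting background model, \citet{List25} find that the excess is either smooth or made of $\mathcal{O}(10^5)$ sources.

The closest precedent for what follows is the work of \citet{BS22}, building on \citet{LS20}. Using Gaussian approximations, for identical isotropic sources and perfect angular resolution, they estimate an expected log likelihood ratio per pixel of $[\epsilon S-\ln(1+\epsilon S)]/2$. Here $S$ is the number of photons per source and $\epsilon$ is the fraction of all photons that come from sources. They treat realistic skies by simulating one method. Neither approach tells us whether a better method could do much more.

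I will use the following model:
\begin{enumerate}
\item The data are counts $n=(n_j)$ in finitely many bins of direction, energy, time and event class. The bins may be as fine as one likes. The background contributes expected counts $b_j\geq0$.
\item A source is described by the vector $f=(f_j)$, $f_j\geq 0$, of counts that it is expected to produce, with total $S=\sum_jf_j$. This includes its spectrum, its variability and the response of the instrument.
\item The sources form a Poisson process with mean measure $\nu$, which is finite and has bounded support.\footnote{Section~\ref{sec:bayes} allows for an additional tail of arbitrarily bright sources.} Their mean emission is $m_j=\int f_j\,d\nu$, and I write $\lambda_j=b_j+m_j>0$.
\item Under the pulsar hypothesis, $P_1$, the counts given the sources are independent Poisson variables with mean $b+\sum_i f^{(i)}$. Under the dark matter hypothesis, $P_0=\Poi_\lambda$, they are independent Poisson variables with mean $\lambda$.
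\end{enumerate}

The two hypotheses have the same mean, so only graininess separates them. To measure it, define
\begin{equation}
\beta_j=b_j+\int e^{-S}f_j\,d\nu ,
\end{equation}
which satisfies $0<\beta_j\leq\lambda_j$. This is the expected number of photons in bin $j$ that have no sibling from the same source. For positive weights $W_j$, let
\begin{align}
G_W(f,f')&=\sum_jW_jf_jf'_j,\\
I(W)&=\iint\phi\big(G_W(f,f')\big)\,d\nu(f)\,d\nu(f'),
\end{align}
where $\phi(x)=e^x-1-x$. For $\alpha\geq0$, let $I_\alpha$ denote $I(W)$ with
\begin{equation}
W_j=\lambda_j^{\alpha}/\beta_j^{\alpha+1}.
\end{equation}
For dim sources, $\beta\approx\lambda$ and these weights approach the usual inverse variances, $1/\lambda_j$.

The Bayes factor in favor of dark matter is $B=P_0/P_1$. If dark matter is the correct explanation, the mean of $\ln B$ is the relative entropy, $D(P_0\|P_1)$. Its upward fluctuations are controlled by the R\'enyi divergences,
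\begin{equation}
D_\alpha(P_0\|P_1)=\frac{1}{\alpha-1}\ln\E_0\big[B^{\alpha-1}\big],\qquad\alpha>1,
\end{equation}
with $D_1=D$. My main result is the following.

\begin{theorem}\label{main}
For every background, every population and every $\alpha\geq1$,
\begin{equation}\label{eq:main}
D_\alpha(P_0\|P_1)\leq\frac{\alpha}{2}\,I_\alpha .
\end{equation}
In the opposite direction,
\begin{equation}\label{eq:forward}
D(P_1\|P_0)\leq\frac12\,I_0 .
\end{equation}
\end{theorem}

Two unit Gaussians separated by $d$ standard deviations have $D_\alpha=\alpha d^2/2$. Equation~(\ref{eq:main}) thus says that, at order $\alpha$, the entire map is worth no more than a single measurement with a separation of $\sqrt{I_\alpha}$ sigma. No Gaussian approximation is involved, and correlations between pixels and energies are fully included.

The asymmetry between the two statements is real. Consider a bin with $m_j>0$. With probability $e^{-O(n)}$, about $n/\ln n$ sources of comparable brightness contribute to it, and so $P_1(n_j=n)\geq e^{-n\ln\ln n-O(n)}$. Since $P_0(n_j=n)=e^{-n\ln n+O(n)}$, the divergence $D_\alpha(P_1\|P_0)$ is infinite for every $\alpha>1$. The familiar approach of bounding the second moment of $P_1/P_0$ therefore cannot be applied as it stands.

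The next two sections prove Theorem~\ref{main}.

\section{On Singles and Siblings}

I connect the two hypotheses by letting a fraction $t$ of the excess come from sources. The resulting law, $P_t$, has the generating function
\begin{equation}\label{gf}
\sum_nP_t(n)\zeta^n=\exp\Big[\lambda\cdot(\zeta-1)+t\!\int\!\phi\big(f\cdot(\zeta-1)\big)d\nu\Big].
\end{equation}
Now sort the sources according to how many photons they actually deliver. The smooth emission and the one-photon sources together give independent Poisson counts, with mean $\lambda-t(\lambda-\beta)\geq\beta$, and these are independent of everything else. Hence
\begin{equation}\label{split}
P_t=\Poi_\beta*R_t
\end{equation}
for some probability distribution $R_t$, where $*$ denotes convolution.

This has two consequences. First, let $e_j$ represent one photon in bin $j$. Since $(x_j+1)\Poi_\beta(x+e_j)=\beta_j\Poi_\beta(x)$, Eq.~(\ref{split}) gives $(n_j+1)P_t(n+e_j)\geq\beta_jP_t(n)$. The likelihood ratio $L_t=P_t/P_0$ is therefore positive and obeys
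\begin{equation}\label{ratio}
\frac{L_t(n+e_j)}{L_t(n)}\geq\frac{\beta_j}{\lambda_j}.
\end{equation}

Second, differentiating Eq.~(\ref{gf}) gives $\partial_tP_t=\Gamma*P_t$, where $\Gamma$ is the finite signed measure
\begin{equation}
\Gamma=\int\Big[\Poi_f-\delta_0-\sum_jf_j(\delta_{e_j}-\delta_0)\Big]d\nu .
\end{equation}
Convolving $\Gamma$ with the first factor in Eq.~(\ref{split}), I obtain
\begin{equation}\label{deriv}
\partial_tP_t=(V\,\Poi_\beta)*R_t,
\end{equation}
where
\begin{align}
V(x)&=\int\Big[\ell_f(x)-1-\sum_jf_j\Big(\frac{x_j}{\beta_j}-1\Big)\Big]d\nu,\\
\ell_f(x)&=\frac{\Poi_{\beta+f}(x)}{\Poi_\beta(x)}=e^{-S}\prod_j\Big(1+\frac{f_j}{\beta_j}\Big)^{x_j}.
\end{align}
The sum over all configurations of sources, which makes the exact likelihood intractable, now sits entirely inside $R_t$. I will never need to evaluate it.

\section{Paths and Reweighted Paths}

Evidence against pulsars accumulates when $V$ is negative, so we need to know how negative it can be made. For convex functions of Gaussian variables, the lower tail is known to be governed by the variance~\citep{PV18,Chen23}. The lemma below plays that role for Poisson counts.

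Its proof uses a standard construction~\citep{Bremaud81,BDM11,KL19}. Let $Q=H\,\Poi_\mu$ be a probability distribution with $H>0$. Run independent Poisson processes $X_j(\tau)$ with rates $\mu_j$ for $0\leq\tau\leq1$, and reweight each path by $H(X(1))$. After reweighting, $X(1)$ has the law $Q$, and $X_j$ jumps at the rate $\mu_ju_j$, where
\begin{equation}\label{rates}
u_j=\frac{H_\tau(X+e_j)}{H_\tau(X)},\quad H_\tau(x)=\sum_y\Poi_{(1-\tau)\mu}(y)H(x+y).
\end{equation}
The likelihood formula for counting processes then gives
\begin{equation}\label{girsanov}
D(Q\|\Poi_\mu)=\E\int_0^1\sum_j\mu_j\,h(u_j)\,d\tau,
\end{equation}
with $h(u)=u\ln u-u+1$. Since $h''(u)=1/u$,
\begin{equation}\label{hbounds}
\frac{(u-1)^2}{2\max(1,u)}\leq h(u)\leq\frac{(u-1)^2}{2\min(1,u)}.
\end{equation}

\begin{lemma}\label{lem}
Let $Q=H\,\Poi_\beta$ be a probability distribution with $H>0$ and $H(x+e_j)\leq\rho_jH(x)$ for all $x$ and $j$, where $\rho_j\geq1$. With $W_j=\rho_j/\beta_j$,
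\begin{equation}
-\E_Q[V]\leq\sqrt{2\,I(W)\,D(Q\|\Poi_\beta)}.
\end{equation}
\end{lemma}

\begin{proof}
Use the construction above with $\mu=\beta$, and set $a_j=u_j-1$. Equation~(\ref{rates}) gives $0<u_j\leq\rho_j$. The rates are thus bounded, and all the expectations below are finite. For each source $f$, define
\begin{align}
A_f(\tau)&=\int_0^\tau\sum_jf_j\,a_j(\tau')\,d\tau',\\
M_f(\tau)&=e^{-\tau S-A_f(\tau)}\prod_j\Big(1+\frac{f_j}{\beta_j}\Big)^{X_j(\tau)}.
\end{align}
Between jumps, $M_f$ decays at the relative rate $\sum_jf_ju_j$. Jumps increase it at the same mean relative rate, so $M_f$ is a positive martingale with mean one.

Doing the same bookkeeping for the product $M_fM_{f'}$ leaves a relative drift of $\sum_ju_jf_jf'_j/\beta_j$, which is at most $G_W(f,f')$. Therefore
\begin{equation}\label{MM}
\E\big[M_f(\tau)M_{f'}(\tau)\big]\leq e^{\tau G_W(f,f')}.
\end{equation}

At $\tau=1$ we have $\ell_f(X)=M_fe^{A_f}$, while $\sum_jf_j(X_j/\beta_j-1)$ has the same mean as $A_f$. Using $e^A\geq1+A$, and then the martingale property,
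\begin{align}
\E_Q[V]&=\int\E\big[M_f(1)e^{A_f(1)}-1-A_f(1)\big]d\nu\nonumber\\
&\geq\int\E\big[(M_f(1)-1)A_f(1)\big]d\nu\nonumber\\
&=\E\int_0^1\sum_ja_j(\tau)\,Y_j(\tau)\,d\tau,\label{aY}
\end{align}
where $Y_j(\tau)=\int f_j\,(M_f(\tau)-1)\,d\nu$. By Eqs.~(\ref{girsanov}) and (\ref{hbounds}),
\begin{equation}
\E\int_0^1\sum_j\frac{a_j^2}{W_j}\,d\tau\leq2D(Q\|\Poi_\beta).
\end{equation}
By Eq.~(\ref{MM}) and $G_W\geq0$,
\begin{align}
\E\int_0^1\sum_jW_jY_j^2\,d\tau&\leq\iint\!\int_0^1G_W\big(e^{\tau G_W}-1\big)d\tau\,d\nu\,d\nu\nonumber\\
&=I(W).
\end{align}
Applying the Cauchy--Schwarz inequality to Eq.~(\ref{aY}) completes the proof.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{eq:main})]
Let $r=\alpha-1\geq0$ and $\Psi=\E_0[L_1^{-r}]$, and fix the distribution $Q=P_0L_1^{-r}/\Psi$. By Eq.~(\ref{ratio}), $L_1^{-r}$ grows at most exponentially with $n$. Hence $\Psi$ is finite, $Q$ has all exponential moments, and $D(Q\|P_0)$ is finite.

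I will follow $K(t)=D(Q\|P_t)$ from $t=0$ to $t=1$. Equation~(\ref{deriv}) expresses $\partial_t\ln P_t(n)$ as an average of $V(x)$ over $x\leq n$. It is thus bounded by $Ce^{C|n|}$ uniformly in $t$, and $K$ can be differentiated term by term.

Write $F=Q/P_t=L_1^{-r}L_t^{-1}/\Psi$. By Eq.~(\ref{ratio}),
\begin{equation}
F(n+e_j)\leq\rho_jF(n),\qquad\rho_j=(\lambda_j/\beta_j)^{\alpha}.
\end{equation}
For each $y$, let $w(y)=\sum_x\Poi_\beta(x)F(x+y)$, and define
\begin{equation}
Q_y(x)=\frac{\Poi_\beta(x)F(x+y)}{w(y)},\qquad\tilde R(y)=w(y)R_t(y).
\end{equation}
Both are probability distributions, and $Q_y$ satisfies the conditions of Lemma~\ref{lem} with $I(W)=I_\alpha$. Expanding the logarithms gives the chain rule,
\begin{equation}
\sum_y\tilde R(y)\,D(Q_y\|\Poi_\beta)=K(t)-D(\tilde R\|R_t)\leq K(t).
\end{equation}
Equation~(\ref{deriv}), the lemma, and the concavity of the square root now yield
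\begin{equation}
K'(t)=-\sum_y\tilde R(y)\,\E_{Q_y}[V]\leq\sqrt{2I_\alpha K(t)}.
\end{equation}
Integrating this inequality, I find
\begin{equation}\label{triangle}
\sqrt{2K(1)}\leq\sqrt{2K(0)}+\sqrt{I_\alpha}.
\end{equation}

For $\alpha=1$ we have $Q=P_0$ and $K(0)=0$, and Eq.~(\ref{triangle}) is the desired result. For $\alpha>1$, note that $K(0)=-r\,\E_Q\ln L_1-\ln\Psi$ and $K(1)=-\alpha\,\E_Q\ln L_1-\ln\Psi$. This gives the known variational identity~\citep{vEH14}
\begin{equation}
D_\alpha(P_0\|P_1)=\frac{\ln\Psi}{r}=K(1)-\frac{\alpha}{r}K(0).
\end{equation}
Setting $v=\sqrt{2K(0)}$, we conclude that
\begin{equation}
D_\alpha(P_0\|P_1)\leq\frac12\big(v+\sqrt{I_\alpha}\big)^2-\frac{\alpha v^2}{2r}\leq\frac{\alpha}{2}I_\alpha,
\end{equation}
since the middle expression is largest at $v=r\sqrt{I_\alpha}$.
\end{proof}

The opposite direction is easier. It combines the filtering form of relative entropy~\citep{AW12} with the projection argument used in Poisson approximation by \citet{KHJ05} and \citet{BJKM10}.

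\begin{proof}[Proof of Eq.~(\ref{eq:forward})]
Use Eq.~(\ref{girsanov}) with $\mu=\lambda$ and $H=L_1$. Given $X(1)$, the arrival times are independent and uniform. The law $P^\tau$ of $X(\tau)$ is therefore the pulsar model with $b\to\tau b$ and $f\to\tau f$. Differentiating its generating function with respect to $\zeta_j$ shows that the jump rate is
\begin{align}
\lambda_ju_j&=\frac{(x_j+1)P^\tau(x+e_j)}{\tau P^\tau(x)}\nonumber\\
&=b_j+\int f_j\,\frac{(P^\tau*\Poi_{\tau f})(x)}{P^\tau(x)}\,d\nu .
\end{align}
Because $e^{-\tau S}\geq e^{-S}$, the argument for Eq.~(\ref{split}) lets us write $X(\tau)=X'+X''$ with independent terms and $X'\sim\Poi_{\tau\beta}$. With $\ell^\tau_f=\Poi_{\tau(\beta+f)}/\Poi_{\tau\beta}$, the previous equation becomes
\begin{equation}
\lambda_j(u_j-1)=\E\Big[\int f_j\big(\ell^\tau_f(X')-1\big)d\nu\;\Big|\;X(\tau)\Big].
\end{equation}
We have $\E[\ell_f^\tau]=1$ and $\E[\ell^\tau_f\ell^\tau_{f'}]=e^{\tau G_W}$, with $W_j=1/\beta_j$. Jensen's inequality then gives
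\begin{equation}
\E\big[\lambda_j^2(u_j-1)^2\big]\leq\iint f_jf'_j\big(e^{\tau G_W}-1\big)d\nu\,d\nu .
\end{equation}
Equations~(\ref{ratio}) and (\ref{rates}) imply $u_j\geq\beta_j/\lambda_j$, so that $\lambda_jh(u_j)\leq\lambda_j^2(u_j-1)^2/(2\beta_j)$. Summing over $j$ and integrating over $\tau$ gives $I_0/2$.
\end{proof}

\section{Loose Bound or True Limit?}

One might worry that a bound this general is far from the truth. To test it, take any population and make each source dimmer by a factor $\theta$, while making the sources $1/\theta$ times as numerous. Call the new population $\nu_\theta$, and its law $P^{(\theta)}$. Let $G$ denote $G_W$ with $W_j=1/\lambda_j$, and define $I_*=\frac12\iint G^2\,d\nu\,d\nu$.

\begin{theorem}\label{sharp}
For every $b$, every $\nu$ with $I_*>0$, and every $\alpha\geq1$, the two sides of Eq.~(\ref{eq:main}) for the population $\nu_\theta$ both equal $\frac{\alpha}{2}\theta^2I_*\,[1+o(1)]$ as $\theta\to0$. The two sides of Eq.~(\ref{eq:forward}) both equal $\frac12\theta^2I_*\,[1+o(1)]$.
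\end{theorem}

\begin{proof}
As $\theta\to0$ we have $\beta\to\lambda$, and so $\theta^{-2}I_\alpha\to I_*$. Theorem~\ref{main} then supplies the upper bounds.

For the lower bounds, expand Eq.~(\ref{gf}) in $\theta$. At each fixed $n$, the ratio $L=P^{(\theta)}/P_0$ equals $1+\theta\,\xi(n)+O(\theta^2)$, where $\xi$ is the coefficient of $s^2$ in $\int(\Poi_{\lambda+sf}/\Poi_\lambda)\,d\nu$. Two such ratios of Poisson laws satisfy
\begin{equation}
\E_0\Big[\frac{\Poi_{\lambda+sf}}{\Poi_\lambda}\frac{\Poi_{\lambda+s'f'}}{\Poi_\lambda}\Big]=e^{ss'G(f,f')},
\end{equation}
and reading off the coefficient of $s^2s'^2$ gives $\E_0[\xi^2]=I_*$. For $r=\alpha-1>0$,
\begin{equation}
e^{rD_\alpha}-1=\E_0\big[L^{-r}-1+r(L-1)\big].
\end{equation}
The integrand is nonnegative and equals $r\alpha\theta^2\xi^2/2+o(\theta^2)$. Fatou's lemma gives $\liminf\theta^{-2}D_\alpha\geq\alpha I_*/2$. The two relative entropies follow in the same way, from the nonnegative integrands $L-1-\ln L$ and $h(L)$.
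\end{proof}

This agreement is not limited to weak evidence. Both $D_\alpha$ and $I_\alpha$ add over independent regions of sky. For $k$ copies of a region, with $k\theta^2I_*=d^2$ held fixed as $\theta\to0$, Theorem~\ref{sharp} gives $\E_0[B^r]\to e^{r(1+r)d^2/2}$ for every $r>0$. Convergence of moment generating functions on an interval implies convergence in distribution~\citep{MRS06}. Thus $\ln B$ becomes Gaussian, with mean $d^2/2$ and variance $d^2$, and the ceiling is attained for any value of $d$.

The ceiling can also be expressed through familiar quantities. Define
\begin{equation}
Z^2=\sum_j\frac{m_j^2}{\lambda_j},\qquad z(f)^2=\sum_j\frac{f_j^2}{\lambda_j}.
\end{equation}
These are the squared signal-to-noise ratios of the whole excess and of one source, with the backgrounds held fixed. Let $z_{\max}$ be the largest value of $z$ in the population. Let $\bar z=\max_j\int zf_j\,d\nu/m_j$, taken over bins with $m_j>0$, be its largest flux-weighted mean. Finally, let $\kappa=\max_j\lambda_j/\beta_j$, which is at most $1/(1-\epsilon)$ if the excess nowhere exceeds a fraction $\epsilon$ of the emission.

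\begin{corollary}\label{twonumbers}
With $c=\kappa^{\alpha+1}$ and $\chi(x)=\phi(x)/x^2$,
\begin{equation}
I_\alpha\leq c^2\,\chi\big(c\,z_{\max}^2\big)\,Z^2\bar z^2 .
\end{equation}
\end{corollary}

\begin{proof}
We have $G_W\leq cG$ and $G(f,f')\leq z(f)z(f')$. Since $\chi$ is increasing, $\phi(G_W)\leq c^2\chi(cz_{\max}^2)\,G\,z(f)z(f')$. Finally, $\iint G\,z(f)z(f')\,d\nu\,d\nu=\sum_j(\int zf_j\,d\nu)^2/\lambda_j\leq Z^2\bar z^2$.
\end{proof}

The function $\chi$ rises only from $0.5$ to $0.72$ between $x=0$ and $x=1$. For faint sources and $\kappa\approx1$, the map is therefore worth at most about $Z\bar z/\sqrt2$ sigma. A $100\sigma$ excess made of $0.01\sigma$ pulsars is less than one sigma away from smooth emission, however it is analyzed.

\section{Accountable Bayesianism}\label{sec:bayes}

In practice, we know neither the background nor the luminosity function. Let $\pi$ be a prior on $(b,m)$ that is common to both hypotheses, so that $P_{\rm DM}=\int\Poi_{b+m}\,d\pi$. It may include uncertain diffuse models and unrelated unresolved sources.

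Fix $\alpha$ and $d$, and call a population \emph{faint} if it has the mean $m$ and satisfies $I_\alpha\leq d^2$. The weights $\lambda_j^\alpha/\beta_j^{\alpha+1}$ decrease as $b_j$ increases, so it is enough to check this against a lower envelope of the backgrounds. Let $P_{\rm faint}$ be any law obtained by drawing $(b,m)$ from $\pi$ and then drawing a faint population. All that I will assume about the pulsar hypothesis is that
\begin{equation}\label{q}
P_{\rm psr}\geq q\,P_{\rm faint}
\end{equation}
for some $q>0$. In words, $q$ is the prior weight given to faint populations. A faint population accompanied by an independent tail of arbitrarily bright sources, $N_b$ in expected number, counts toward $q$ with the weight $e^{-N_b}$. This is the probability that the tail is empty.

\begin{theorem}\label{ceiling}
Consider any sequence of summaries of the data, each of which includes the previous one, and let $B_k$ be their Bayes factors for dark matter against pulsars. Suppose that Eq.~(\ref{q}) holds with $\alpha>1$, and that the data follow $P_{\rm DM}$. Then, with probability at least $1-\delta$,
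\begin{equation}\label{eq:ceiling}
\sup_kB_k\leq\frac1q\,\exp\Big[\frac{\alpha d^2}{2}+\frac{\ln(1/\delta)}{\alpha-1}\Big].
\end{equation}
Moreover, any test that rejects $P_{\rm faint}$ with a false alarm probability $p$ succeeds under $P_{\rm DM}$ with probability at most
\begin{equation}\label{power}
\big(p\,e^{\alpha d^2/2}\big)^{1-1/\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Let $r=\alpha-1$. The function $(x,y)\mapsto x^\alpha y^{-r}$ is jointly convex, so averaging Eq.~(\ref{eq:main}) over the priors gives
\begin{equation}\label{mix}
\sum_nP_{\rm DM}(n)^\alpha P_{\rm faint}(n)^{-r}\leq e^{r\alpha d^2/2}.
\end{equation}
Let $\tilde B_k$ be the Bayes factor against $P_{\rm faint}$, so that $B_k\leq\tilde B_k/q$. Under $P_{\rm DM}$, the quantity $1/\tilde B_k$ is the conditional expectation of $P_{\rm faint}/P_{\rm DM}$ given the $k$th summary. By Jensen's inequality, $\tilde B_k^{\,r}$ is a submartingale whose mean is bounded by Eq.~(\ref{mix}). Doob's maximal inequality gives Eq.~(\ref{eq:ceiling}). H\"older's inequality, applied to the rejection region, gives Eq.~(\ref{power}).
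\end{proof}

The summaries could be a source catalog, a histogram of pixel counts, the output of a neural network, or the complete photon list after each year of observation. The bound holds even for someone who stops looking at the most favorable moment. The factor of $1/q$ cannot be removed: if the data exclude all of the other populations, the Bayes factor is exactly $\tilde B_k/q$.

We can now ask how quickly agreement can arrive. Consider steady sources and a background with every $b_j>0$, and multiply the exposure by $T\geq1$. Suppose that the pulsar hypothesis consists of the populations $\nu_\theta$, with any prior on their expected number of sources, $N=N_1/\theta$.

\begin{corollary}\label{rate}
If dark matter is responsible for the excess, then at each $T$, with probability at least $1-\delta$,
\begin{equation}
B\leq\frac{C}{\delta\,\Pr(N\geq TN_1)},
\end{equation}
where $C$ depends on $b$ and $\nu$, but not on $T$ or on the prior.
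\end{corollary}

\begin{proof}
Take $\alpha=2$, and let $\bar W_j=\lambda_j^2/b_j^3$ at the original exposure. The weights at exposure $T$ are at most $\bar W_j/T$, while each source has expected counts $T\theta f$. For $0\leq s\leq1$ we have $\phi(sx)\leq s^2\phi(x)$. Whenever $\theta\leq1/T$, it follows that
\begin{equation}
I_2\leq\theta^{-2}\!\iint\phi\big(T\theta^2G_{\bar W}\big)d\nu\,d\nu\leq T^2\theta^2I(\bar W)\leq I(\bar W).
\end{equation}
Theorem~\ref{ceiling} with $q=\Pr(\theta\leq1/T)$ gives the result, with $C=e^{I(\bar W)}$.
\end{proof}

For a signal of fixed strength over a known background, the Bayes factor grows exponentially with exposure. Here, a prior tail proportional to $N^{-\gamma}$ allows it to grow only as $T^\gamma$. Even if dark matter is the right answer, the pace at which this map can persuade someone is limited by the tail of that person's prior.

\section{The Case of the Galactic Center Gamma-Ray Excess}

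To give a sense of scale, consider a uniform patch of sky with area $\Omega$, a Gaussian point spread function of width $\omega$, and $N$ identical sources that supply a fraction $\epsilon$ of the photons. I take the limit of fine pixels and neglect the edges of the patch. Two sources separated by an angle $\Delta$ have $G=g\,e^{-\Delta^2/4\omega^2}$, where $g=\epsilon S\Omega/(4\pi\omega^2N)$. Integrating over positions gives
\begin{equation}\label{toy}
I_\alpha=\frac{4\pi\omega^2N^2}{\Omega}\sum_{k\geq2}\frac{(cg)^k}{k\cdot k!}\simeq c^2\,\frac{\Omega}{16\pi\omega^2}\,(\epsilon S)^2,
\end{equation}
with $c=[1-\epsilon(1-e^{-S})]^{-(\alpha+1)}$. For dim sources, $I_1/2$ reduces to $(\epsilon S)^2/4$ per area $8\pi\omega^2$. This matches the dim-source estimate of \citet{BS22}, identifies the effective pixel size, and shows that no other method can do better in that limit.

Table~\ref{tab} evaluates Eq.~(\ref{toy}) for $\Omega=235\,{\rm deg}^2$, $\omega=0.1^\circ$, $\epsilon=0.2$ and $NS=10^4$ photons. These are round numbers chosen for illustration, and are not fitted to Fermi data. With $10^5$ sources in this patch, no analysis has more than a 10\% chance of favoring dark matter by a factor above 3.3.

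\begin{table}[t]
\centering\small
\begin{tabular}{ccccc}
\hline
$N$ & \multicolumn{2}{c}{Mean of $\ln B$} & 90\% ceiling & Chance of\\
 & leading & bound & on $B$ & $5\sigma$\\
\hline
$3\times10^5$ & 0.010 & 0.011 & 1.5 (14) & $8\times10^{-7}$ (30)\\
$1\times10^5$ & 0.094 & 0.11 & 3.3 (5) & $5\times10^{-6}$ (8)\\
$3\times10^4$ & 1.04 & 1.4 & 200 (2) & $1.3\times10^{-3}$ (3)\\
\hline
\end{tabular}
\caption{Evidence available against $N$ pulsars in the illustrative patch, when dark matter is the correct explanation. The second column is the leading term from Theorem~\ref{sharp}. The last three are upper bounds from Eqs.~(\ref{eq:main}), (\ref{eq:ceiling}) and (\ref{power}), with $q=1$. Parentheses give the value of $\alpha$ used.}
\label{tab}
\end{table}

I now return to the calculation of \citet{Hooper23}, keeping his priors and his assumption that the different observations are independent. His initial odds are $0.056/0.10$. His factors for direct detection and for X-ray binaries cancel, leaving
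\begin{equation}
\frac{P({\rm DM}|{\rm data})}{P({\rm pulsars}|{\rm data})}=0.56\,B_{\rm GC}\,B_{\rm dw}.
\end{equation}
The two remaining factors come from the Inner Galaxy and from dwarf galaxies:
\begin{enumerate}
\item He takes $B_{\rm GC}=1/0.3$, from the absence of resolved pulsars. Theorem~\ref{ceiling} bounds this factor when the catalog is replaced by everything that the photons have to offer.
\item He takes $B_{\rm dw}$ to be the inverse of a $p$-value, namely $1/0.13$ at $1.5\sigma$ and $1/0.003$ at $3\sigma$. This is too generous. A Gaussian measurement at $z_{\rm dw}$ sigma has a likelihood ratio of at most $e^{z_{\rm dw}^2/2}$, for any prior on the signal strength~\citep{ELS63}.
\end{enumerate}
This classical correction alone lowers his 93\% to at most about 85\%, and his 99.8\% to at most about 99.4\%. Combining it with Theorem~\ref{ceiling} gives a statement that also covers every future reanalysis of the Inner Galaxy map. If dark matter is responsible, then with probability at least $1-\delta$,
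\begin{equation}\label{ledger}
\frac{P({\rm DM}|{\rm data})}{P({\rm pulsars}|{\rm data})}\leq\frac{0.56}{q}\exp\Big[\frac{z_{\rm dw}^2}{2}+\frac{\alpha d^2}{2}+\frac{\ln(1/\delta)}{\alpha-1}\Big].
\end{equation}

As an example, suppose that one gives a prior weight of $q=0.1$ to $N\geq10^5$ in the patch described above. With 90\% probability, $B_{\rm GC}\leq33$, and the odds are at most $18.5\,e^{z_{\rm dw}^2/2}$. Reaching 99.8\% then requires $z_{\rm dw}>2.5$, even with a perfect analysis of the Galactic Center.

The dwarf analysis of \citet{Circiello26} reports local significances of $1.6\sigma$, $2.5\sigma$ and $3.7\sigma$ in the $b\bar b$ channel, for three nested samples of galaxies. Treating these as Gaussian measurements, and applying no penalty for trials, the first two samples cap the posterior in this example at about 98.5\% and 99.76\%. Only the third, which adds eight systems flagged as special cases, leaves room for 99.8\%.

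\section{Closing Thoughts}

These results do not say what produces the excess, and I have not analyzed any Fermi data. The upper bounds hold at any exposure, but I have shown them to be attained only in the limit of dim sources. They are uninformative for populations with many members near the detection threshold. They also assume that the true background is among those allowed by the prior, and a mismodeled background can create spurious evidence~\citep{LS20}.

Within these limits, one of the most contested likelihoods in this debate now has a proved upper limit. Anyone who states a prior on the number and brightness of the pulsars can work out, before building a new analysis, the most that it could be expected to change their mind.

\end{document}
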